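\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
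\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Discontinuous surface groups in every genus]{A short construction of Zariski-dense discontinuous surface groups in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a homomorphism from $SL(2,\R)$ to a real reductive group $G$, and $\Gamma$ a discrete surface subgroup of $SL(2,\R)$. Kannaka, Okuda and Tojo proved that, in high genus, $\rho|_\Gamma$ has small deformations whose Zariski closure is the connected centralizer of $\rho(-I)$. They also obtained non-standard discontinuous surface groups for homogeneous spaces of reductive type, and Zariski-dense ones for all reductive symmetric spaces that admit a non virtually abelian discontinuous group. We give short proofs of these three theorems, valid in every genus $g\geq2$. The proofs need no classification of real forms or of nilpotent orbits.
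\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G$ be a real reductive group and $G/H$ a homogeneous space of reductive type. A proper action of $SL(2,\R)$ on $G/H$ restricts to a properly discontinuous action of each discrete surface subgroup. Kannaka--Okuda--Tojo \cite{KOT} showed that surface subgroups of high genus can then be deformed so that their Zariski closures become large. In this paper we give a shorter proof of their results, which also removes the assumption on the genus.

A discrete subgroup of $G$ is a \emph{discontinuous group} for $G/H$ if it acts properly discontinuously and freely. It is \emph{standard} if it lies in a reductive subgroup that acts properly \cite[Definition~1.4]{KasKob}. The theory for non-compact $H$ goes back to Kobayashi \cite{Kob89}. We are concerned with the following question.

\begin{problem}\label{prob}
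When does $G/H$ have a discontinuous group that is isomorphic to a surface group and is non-standard, or even Zariski-dense in $G$?
\end{problem}

Throughout, $\Gamma_g$ is a discrete subgroup of $SL(2,\R)$ isomorphic to the fundamental group of a closed oriented surface of genus $g\geq2$.

\subsection{Zariski closures of small deformations}

We begin with the part of Problem~\ref{prob} that does not involve $H$. A restriction to $\Gamma_g$ of a homomorphism $\rho\colon SL(2,\R)\to G$ need not have Zariski-dense small deformations: maximal representations into $SU(p,q)$, $p\neq q$, are counterexamples \cite{BGG,BIW}. Kim--Pansu \cite{KP} determined the exceptions for classical simple $G$ and $g\geq2(\dim G)^2$.

For general $G$, let $G^\rho_\even$ be the Zariski identity component of the centralizer of $\rho(-I)$. We call $\rho$ \emph{even} if $G^\rho_\even=G$. For sufficiently large $g$, the following is \cite[Theorem~1.6]{KOT}.

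\begin{theorem}[see also Theorem~\ref{thm:closure}]\label{main:closure}
Let $\rho\colon SL(2,\R)\to G$ be a Lie group homomorphism and let $g\geq2$. Every neighborhood of $\rho|_{\Gamma_g}$ in $\Hom(\Gamma_g,G)$ contains a representation whose image has Zariski closure $G^\rho_\even$. In particular, if $\rho$ is even, then $\rho|_{\Gamma_g}$ has Zariski-dense small deformations.
\end{theorem}

The proof in \cite{KOT} bends one handle for each irreducible $SL(2,\R)$-summand of the Lie algebra of $G^\rho_\even$. The non-trivial summands are recovered from the deformed group by norm estimates on isotypic components. The trivial ones are recovered by means of a special basis of elliptic, hyperbolic and nilpotent elements. Chevalley's theorem on derived algebras then gives the passage to non-algebraic subgroups. Kannaka--Kobayashi \cite{KanKob} later extended the construction to certain lattices of $Spin(n,1)$.

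We keep the bending construction, which is that of Johnson--Millson \cite{JM} in the form of \cite[Lemma~3.12]{KOT}, and replace the rest. The Lie algebra $\fl$ of the Zariski closure contains $d\rho(\mathfrak{sl}(2,\R))$. Hence all bending directions can be moved into one subalgebra, the centralizer $\fm$ of $d\rho(\diag(1,-1))$, and it suffices to prove $\fm\subset\fl$. Taking a logarithm shows that the bending directions normalize $\fl$. Two directions are then enough, by the argument that Kuranishi \cite{Kur} used to generate a semisimple Lie algebra by two elements.

\subsection{Non-standard deformations}

Kobayashi \cite{Kob98} and Kassel \cite{Kas} proved that proper discontinuity survives small deformations in a wide range of cases, and constructed non-standard cocompact discontinuous groups in this way. For surface groups of sufficiently large genus, the next result is \cite[Theorem~1.10]{KOT}.

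\begin{theorem}[see also Theorem~\ref{thm:nonstandard}]\label{main:nonstandard}
Let $G/H$ be of reductive type with $H$ non-compact, and suppose that $SL(2,\R)$ acts properly on it via $\rho$. Let $g\geq2$. Every neighborhood of $\rho|_{\Gamma_g}$ contains a discrete faithful representation whose image is a non-standard discontinuous group for $G/H$.
\end{theorem}

Here no Zariski closure has to be computed: one bending, in a direction taken from the Lie algebra of $H$, suffices.

\subsection{Zariski-dense discontinuous surface groups for symmetric spaces}

Benoist \cite{Ben} characterized the spaces $G/H$ that have a non virtually abelian discontinuous group, and showed that they have a Zariski-dense free one. The analogue for surface groups is the following. For sufficiently large genus it is due to Kannaka--Okuda--Tojo \cite[Theorem~1.13]{KOT}.

\begin{theorem}[see also Theorem~\ref{thm:symmetric}]\label{main:symmetric}
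Let $G/H$ be a reductive symmetric space on which some non virtually abelian discrete subgroup of $G$ acts properly discontinuously. Then for every $g\geq2$ there is a discontinuous group for $G/H$ that is isomorphic to $\Gamma_g$ and Zariski-dense in $G$.
\end{theorem}

To apply Theorem~\ref{main:closure} one needs an even $\rho$ that acts properly. Its existence is a result of Okuda \cite{Oku13,Oku17}, obtained by comparing the Satake diagrams of all real simple Lie algebras with Dynkin's list of nilpotent orbits. The deduction in \cite{KOT} also uses the Oshima--Sekiguchi theory of symmetric pairs \cite{OS}. We instead write down $\rho$ directly. The only list we consult is that of the symmetries of Dynkin diagrams.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls three facts on proper actions, all of which are also inputs of \cite{KOT}. Section~\ref{sec:deform} proves Theorem~\ref{main:closure} and uses none of these facts. Sections~\ref{sec:nonstandard} and~\ref{sec:symmetric} prove Theorems~\ref{main:nonstandard} and~\ref{main:symmetric}, and Section~\ref{sec:examples} gives examples. The Appendix proves one of the three facts, which was published for semisimple groups, in the reductive case.

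\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}

Our conventions are those of \cite{KOT}. A \emph{real reductive group} $G$ is a Euclidean open subgroup of $\mathbf G(\R)$, where $\mathbf G$ is a connected reductive algebraic group over $\R$. The Zariski closure in $G$ of a subgroup is $L=G\cap\mathbf L(\R)$, where $\mathbf L$ is its Zariski closure in $\mathbf G$. The group $L$ has finitely many connected components, and its Lie algebra is a real form of that of $\mathbf L$. We write $L^\circ$ for the Euclidean identity component of a Lie group $L$.

A closed subgroup $H$ is \emph{reductive}, and $G/H$ is \emph{of reductive type}, if $H$ has finitely many components and is stable under a Cartan involution. If moreover $H$ is open in the fixed subgroup of an involution of $G$, then $G/H$ is a \emph{reductive symmetric space}.

Groups $\Gamma_g\subset SL(2,\R)$ exist for all $g\geq2$. They are cocompact and torsion-free, and their non-trivial elements are hyperbolic.

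A Lie algebra homomorphism $\mathfrak{sl}(2,\R)\to\fg$ integrates to a homomorphism $\rho\colon SL(2,\R)\to G$, and every such $\rho$ is algebraic. Put
\[
A_0=\diag(1,-1),\qquad A_\rho=d\rho(A_0),\qquad S=\rho(SL(2,\R)).
\]
Let $\fs$ be the Lie algebra of $S$ and $\fm$ the centralizer of $A_\rho$ in $\fg$. Let $\mathbf G^\rho_\even$ be the identity component of the centralizer in $\mathbf G$ of
\[
\rho(-I)=\exp(\pi\sqrt{-1}A_\rho),
\]
and put $G^\rho_\even=G\cap\mathbf G^\rho_\even(\R)$. Its Lie algebra $\fg^\rho_\even$ is the sum of the eigenspaces of $\ad A_\rho$ with even eigenvalues, and contains $\fs$ and $\fm$.

An irreducible $\fs$-module with even weights has a one-dimensional zero weight space. Therefore:
\begin{equation}\label{eq:zero}
\text{every $\fs$-submodule $V\subset\fg^\rho_\even$ is generated by $V\cap\fm$,}
\end{equation}
and $\dim(V\cap\fm)$ is the number of irreducible summands of $V$.

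\subsection{Facts on proper actions}

Let $H$ be reductive, and let $\theta$ be a Cartan involution preserving it, with fixed group $K$ and $(-1)$-eigenspace $\fp\subset\fg$. Choose maximal abelian subspaces $\fa_\fh\subset\fh\cap\fp$ and $\fa\subset\fp$ with $\fa_\fh\subset\fa$. Let $\Sigma$ be the restricted root system, $W$ its Weyl group, $\fa_+$ a closed Weyl chamber, and $\mu\colon G\to\fa_+$ the Cartan projection, so that $x\in K\exp(\mu(x))K$. Then $\mu(H)=\fa_+\cap W\fa_\fh$.

The opposition involution $\iota=-w_0$ preserves $\fa_+$, and $\mu(x^{-1})=\iota\mu(x)$. Let $\fb$ be its fixed space in $\fa$, and put $\fb_+=\fb\cap\fa_+$. Every $\rho$ has a conjugate with $A_\rho\in\fa_+$.

\begin{fact}[Kobayashi {\cite[Theorem~4.1]{Kob89}}]\label{fact:proper}
Suppose that $A_\rho\in\fa$. Then $SL(2,\R)$ acts properly on $G/H$ via $\rho$ if and only if $A_\rho\notin W\fa_\fh$.
\end{fact}

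\begin{fact}[Kassel {\cite[Theorems~1.3 and~1.4]{Kas}}]\label{fact:stable}
Suppose that $SL(2,\R)$ acts properly on $G/H$ via $\rho$. Then every $\rho'\in\Hom(\Gamma_g,G)$ sufficiently close to $\rho|_{\Gamma_g}$ is discrete and faithful, and its image is a discontinuous group for $G/H$.
\end{fact}

\begin{remark}
Kassel's Theorem~1.3 is stated for algebraic $H$, but her Theorem~1.4 covers all reductive $H$. It says that, given $\varepsilon>0$, there is a constant $C_\varepsilon$ such that
\[
\|\mu(\rho'(\gamma))-\mu(\rho(\gamma))\|\leq\varepsilon\|\mu(\rho(\gamma))\|+C_\varepsilon
\]
for all $\gamma\in\Gamma_g$ and all $\rho'$ near $\rho|_{\Gamma_g}$. Assume $A_\rho\in\fa_+$. Then $\mu(\rho(\gamma))$ goes to infinity within bounded distance of the ray through $A_\rho$, and $A_\rho$ is outside the closed cone $W\fa_\fh$. For small $\varepsilon$, the distance from $\mu(\rho'(\gamma))$ to $\mu(H)$ therefore tends to infinity with $\gamma$. Since $\Gamma_g$ is torsion-free, Fact~\ref{fact:stable} follows.
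\end{remark}

\begin{fact}[Benoist {\cite[Th\'eor\`eme~3.3]{Ben}}; see the Appendix]\label{fact:benoist}
If $\fb_+\subset W\fa_\fh$, then every discrete subgroup of $G$ acting properly on $G/H$ is virtually abelian.
\end{fact}

\section{Deformations of surface subgroups}\label{sec:deform}

\subsection{Statement of the result}

Fix a homomorphism $\rho\colon SL(2,\R)\to G$. Part (i) below gives Theorem~\ref{main:closure}. Part (ii) contains the refined version \cite[Theorem~3.7]{KOT}, with the same bound on the genus and without the hypothesis made there on the centralizer of $\fs$.

\begin{theorem}\label{thm:closure}
In each of the following cases there is a continuous family $\rho_t\in\Hom(\Gamma_g,G)$, with $\rho_0=\rho|_{\Gamma_g}$, that has the stated property.
\begin{enumerate}
\item Let $g\geq2$. For all small $t$ outside a countable set, the Zariski closure of $\rho_t(\Gamma_g)$ is $G^\rho_\even$.
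\item Let $G'$ be a Zariski-connected real algebraic subgroup of $G$ with $S\subset G'\subset G^\rho_\even$, and let $g\geq\max\{2,\dim(\fg'\cap\fm)\}$. For all small $t\neq0$, the Zariski closure of $\rho_t(\Gamma_g)$ is $G'$, and every closed subgroup of $G$ with finitely many components that contains $\rho_t(\Gamma_g)$ contains $(G')^\circ$.
\end{enumerate}
\end{theorem}

\subsection{The bending lemma}

Fix generators $a_1,b_1,\dots,a_g,b_g$ of $\Gamma_g$ with defining relation $\prod_k[a_k,b_k]=1$. Since $a_k$ is hyperbolic, we can write
\[
a_k=\pm x_k\exp(s_kA_0)x_k^{-1}\qquad(x_k\in SL(2,\R),\ s_k\in\R).
\]
Let $X_1,\dots,X_g$ be any elements of $\fm$. Then $X_k'=\Ad(\rho(x_k))X_k$ is fixed by $\Ad\rho(a_k)$. Let $Y_k$ be a multiple of $X_k$ that is fixed by $\Ad S$. We shall take $Y_k=0$ everywhere except in the proof of Theorem~\ref{thm:closure}(ii). Put
\begin{equation}\label{eq:bend}
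\rho_t(a_k)=\rho(a_k)e^{tY_k},\qquad \rho_t(b_k)=\rho(b_k)e^{tX_k'}.
\end{equation}
The factor $e^{tY_k}$ commutes with $S$ and with $e^{tX_k'}$, and $e^{tX_k'}$ commutes with $\rho(a_k)$. Hence
\begin{equation}\label{eq:comm}
[\rho_t(a_k),\rho_t(b_k)]=\rho([a_k,b_k]),
\end{equation}
so \eqref{eq:bend} defines a continuous family in $\Hom(\Gamma_g,G)$ with $\rho_0=\rho|_{\Gamma_g}$. Fix a norm on $\fg$, and call $t$ \emph{small} if $\|t\ad X_k\|<\log2$ for all $k$.

\begin{lemma}\label{lem:key}
Let $t\neq0$ be small, and let $L\subset G$ be a closed subgroup with finitely many components that contains $\rho_t(\Gamma_g)$. Then $S\subset L$, and for each $k$,
\[
e^{tX_k}\in L,\qquad e^{tY_k}\in L,\qquad [X_k,\fl]\subset\fl.
\]
\end{lemma}

\begin{proof}
Let $c=[a_1,b_1]$ and $F=\langle c,a_1ca_1^{-1}\rangle$. As $g\geq2$, the elements $a_1,b_1$ generate a free group of rank two, so $F$ is a non-abelian free group. It is Zariski-dense in $SL(2,\R)$, because algebraic groups of dimension at most two are virtually solvable.

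By \eqref{eq:comm}, and because $e^{tY_1}$ centralizes $S$, we have $\rho_t=\rho$ on $F$. Thus $\rho(F)\subset L$. It follows that $\fl$ is stable under $\Ad\rho(F)$, and by Zariski density under $\Ad S$. So $\rho^{-1}(L^\circ)$ is a normal subgroup of $SL(2,\R)$. It contains a finite-index subgroup of $F$, whereas the proper normal subgroups of $SL(2,\R)$ lie in $\{\pm I\}$. Therefore $S\subset L$.

Now \eqref{eq:bend} shows that $L$ contains $e^{tY_k}$ and $e^{tX_k'}$, hence also the $S$-conjugate $e^{tX_k}$ of the latter. Finally, $t\ad X_k=\log\Ad(e^{tX_k})$ is a convergent power series in $\Ad(e^{tX_k})-1$, so it preserves $\fl$.
\end{proof}

\begin{remark}
For large genus, Theorem~\ref{main:closure} is already immediate. If $g\geq2\dim\fm$, let the $X_k$ include $Z$ and $\sqrt2Z$ for each $Z$ in a basis of $\fm$. The Zariski closure $L$ is closed and contains $e^{tZ}$ and $e^{t\sqrt2Z}$, so $Z\in\fl$. Thus $\fl$ contains $\fs$ and $\fm$, and $\fl=\fg^\rho_\even$ by \eqref{eq:zero} and \eqref{eq:bend}.
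\end{remark}

\subsection{Proof of Theorem~\ref{thm:closure}}

\begin{proof}[Proof of \textup{(i)}]
Let $\mathbf T$ be a maximal torus of $\mathbf G$, defined over $\R$, whose real Lie algebra $\ft$ contains $A_\rho$. Then
\[
\fm_\C=\ft_\C\oplus\bigoplus_{\alpha(A_\rho)=0}\fg_{\C,\alpha},
\]
where the $\fg_{\C,\alpha}$ are the one-dimensional root spaces of $\mathbf T$. A real vector space is not a countable union of proper subspaces, so we can choose
\begin{itemize}
\item $X_1\in\ft$ with $d\chi(X_1)\neq0$ for every non-trivial character $\chi$ of $\mathbf T$;
\item $X_2\in\fm$ with a non-zero component in every root space of $\fm_\C$.
\end{itemize}
Let all other $X_k$ and all $Y_k$ be zero. Take a small $t\neq0$ such that $\chi(e^{tX_1})=e^{t\,d\chi(X_1)}\neq1$ for every non-trivial $\chi$; this excludes countably many values. Then $e^{tX_1}$ generates a Zariski-dense subgroup of $\mathbf T$.

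Let $L$ be the Zariski closure of $\rho_t(\Gamma_g)$. By \eqref{eq:bend}, $L\subset G^\rho_\even$. By Lemma~\ref{lem:key}, $\fl$ contains $\fs$ and $\ft$, and therefore also $[X_2,\ft]$. Since it contains $\ft$, the algebra $\fl_\C$ is the sum of $\ft_\C$ and some root spaces. Each root space of $\fm_\C$ must occur, because some element of $[X_2,\ft]$ has a non-zero component in it. Hence $\fm\subset\fl$, and \eqref{eq:zero} gives $\fl=\fg^\rho_\even$. As $\mathbf G^\rho_\even$ is connected, $L=G^\rho_\even$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\fc\subset\fm$ be the centralizer of $\fs$ in $\fg'$. By complete reducibility, $\fg'=\fc\oplus[\fs,\fg']$. Choose $X_1,\dots,X_g$ spanning $\fg'\cap\fm$ and including a basis of $\fc$. Put $Y_k=\sqrt2X_k$ if $X_k\in\fc$, and $Y_k=0$ otherwise. Then $\rho_t(\Gamma_g)\subset G'$.

Let $t$ and $L$ be as in Lemma~\ref{lem:key}. For $X_k\in\fc$, the closed group $L$ contains $e^{tX_k}$ and $e^{t\sqrt2X_k}$, so $\fc\subset\fl$. The normalizer of $\fl$ is a subalgebra containing $\fs$ and all $X_k$, so it contains $\fg'$ by \eqref{eq:zero}. Since $\fs\subset\fl$, we get $[\fs,\fg']\subset\fl$. Thus $\fg'\subset\fl$, that is, $(G')^\circ\subset L$. Applied to the Zariski closure of $\rho_t(\Gamma_g)$, this shows that the closure is the Zariski-connected group $G'$.
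\end{proof}

\begin{remark}\label{rem:free}
The proof of (i), including its use of Lemma~\ref{lem:key}, needs only that $L$ contains the images of $a_1,b_1,b_2$. So $\rho_t(\langle a_1,b_1,b_2\rangle)$ also has Zariski closure $G^\rho_\even$. The group $\langle a_1,b_1,b_2\rangle$ is non-abelian, and it is free because it has infinite index in $\Gamma_g$.
\end{remark}

\section{Non-standard small deformations}\label{sec:nonstandard}

The following statement implies Theorem~\ref{main:nonstandard}. It extends \cite[Theorem~4.3]{KOT} to every genus.

\begin{theorem}\label{thm:nonstandard}
In the setting of Theorem~\ref{main:nonstandard}, there is a continuous family $\rho_t$ with $\rho_0=\rho|_{\Gamma_g}$ such that, for all $t\neq0$ sufficiently close to $0$:
\begin{enumerate}
\item $\rho_t$ is discrete and faithful, and $\rho_t(\Gamma_g)$ is a discontinuous group for $G/H$;
\item no closed subgroup of $G$ with finitely many components that contains $\rho_t(\Gamma_g)$ acts properly on $G/H$.
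\end{enumerate}
\end{theorem}

\begin{proof}
After conjugating $\rho$, we may assume $A_\rho\in\fa$, so that $\fa_\fh\subset\fm$. Since $H$ is non-compact, there is a non-zero $X_1\in\fa_\fh$. Define $\rho_t$ by \eqref{eq:bend}, with all other $X_k$ and all $Y_k$ equal to zero. Fact~\ref{fact:stable} gives (i). By Lemma~\ref{lem:key}, a subgroup as in (ii) contains $\{e^{ntX_1}\mid n\in\Z\}$. This is an unbounded subgroup that fixes the base point of $G/H$, which proves (ii).
\end{proof}

\section{Zariski-dense discontinuous surface groups for symmetric spaces}\label{sec:symmetric}

\subsection{Homomorphisms from $SL(2,\R)$ to $G$}

We use a standard construction, which goes back to Kostant's principal subalgebra \cite{Kos}. For $\beta\in\Sigma$, let $\beta^\vee\in\fa$ be the coroot.

\begin{lemma}\label{lem:triple}
Let $\beta_1,\dots,\beta_r\in\Sigma$ be distinct roots such that no difference $\beta_i-\beta_j$ is a root. Suppose that $A=\sum c_i\beta_i^\vee$ satisfies $\beta_i(A)=2$ for all $i$. Then $A=A_\rho$ for some $\rho\colon SL(2,\R)\to G$. If $\alpha(A)\in2\Z$ for all $\alpha\in\Sigma$, then $\rho$ is even.
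\end{lemma}

\begin{proof}
Choose $e_i\in\fg_{\beta_i}$ and $f_i\in\fg_{-\beta_i}$ with $[e_i,f_i]=\beta_i^\vee$. Then $[e_i,f_j]=0$ for $i\neq j$. So $e=\sum c_ie_i$ and $f=\sum f_i$ satisfy $[e,f]=A$, $[A,e]=2e$ and $[A,f]=-2f$. The last assertion follows from the description of $\fg^\rho_\even$.
\end{proof}

Call $A\in\fa_+$ \emph{even} if $A=A_\rho$ for an even $\rho$. The lemma gives two kinds of even elements.
\begin{enumerate}
\item[(a)] Let $\Sigma'$ be a union of irreducible components of $\Sigma$, and take its simple roots as the $\beta_i$. We obtain an even element $A(\Sigma')$ in the span of the coroots of $\Sigma'$. It takes the value $2$ on the simple roots in $\Sigma'$ and $0$ on the other simple roots.
\item[(b)] Let $\{\pm\varepsilon_i\pm\varepsilon_j\}$ be a component of type $D_{2m}$, with the usual positive system. Take $\beta_i=\varepsilon_{2i-1}+\varepsilon_{2i}$ for $1\leq i\leq m$. We obtain the even element $\sum\beta_i^\vee=(1,\dots,1)$.
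\end{enumerate}

\begin{proposition}\label{prop:even}
If $G/H$ is a reductive symmetric space and $\fb_+\not\subset W\fa_\fh$, then $SL(2,\R)$ acts properly on $G/H$ via an even homomorphism.
\end{proposition}

\begin{proof}
The hypothesis does not depend on the choice of $\fa_+$. By Fact~\ref{fact:proper}, it suffices to find an even element outside $W\fa_\fh$. If $\fa_\fh$ contains no regular element of $\fa$, the regular element $A(\Sigma)$ will do. So we may assume that $\fa_\fh$ contains a regular element, and choose $\fa_+$ to contain it.

Let $\tau$ be the involution of $\fg$ with fixed space $\fh$. On $[\fg,\fg]$ it commutes with $\theta$, since its two eigenspaces are orthogonal complements for the Killing form and $\theta\fh=\fh$. We redefine $\tau$ on the center, keeping its fixed space, so that it commutes with $\theta$ there too. For $X\in\fa$, the element $X+\tau X\in\fh\cap\fp$ centralizes $\fa_\fh$, and hence lies in $\fa_\fh$. Thus $\tau$ acts on $\fa$ with fixed space $\fa_\fh$.

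This action preserves $\Sigma$ and normalizes $W$. It fixes a regular element of $\fa_+$, so it preserves $\fa_+$ and permutes the simple roots. If $A\in\fa_+\cap W\fa_\fh$, then $\tau A\in\fa_+\cap WA=\{A\}$. It is therefore enough to find an even $A\in\fa_+$ with $\tau A\neq A$.

If $\tau$ moves an irreducible component $\Sigma'$ of $\Sigma$, take $A=A(\Sigma')$.

Otherwise $\tau$ induces a symmetry of each connected component of the Dynkin diagram. The space $\fb$ is the sum of the $\iota$-fixed subspaces of the spans of the components. If each of these symmetries were $1$ or $\iota$, then $\tau$ would fix $\fb$ pointwise, and $\fb\subset\fa_\fh$, contrary to the hypothesis. The only connected diagrams with a symmetry other than $1$ and $\iota$ are those of type $D_{2m}$, $m\geq2$ \cite[Planches I--IX]{Bou}. So $\tau$ is a non-trivial involution of such a component. In suitable standard coordinates it changes the sign of the last coordinate, and we take $A=(1,\dots,1)$ from (b).
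\end{proof}

\subsection{Proof of Theorem~\ref{main:symmetric}}

We prove the following more complete statement (compare \cite[Theorem~5.4]{KOT}).

\begin{theorem}\label{thm:symmetric}
For a reductive symmetric space $G/H$, the following conditions are equivalent.
\begin{enumerate}
\item Some non virtually abelian discrete subgroup of $G$ acts properly discontinuously on $G/H$.
\item $\fb_+\not\subset W\fa_\fh$.
\item $SL(2,\R)$ acts properly on $G/H$ via an even homomorphism to $G$.
\item $SL(2,\R)$ acts properly on $G/H$ via some homomorphism to $G$.
\item For every $g\geq2$, there is a Zariski-dense discontinuous group for $G/H$ isomorphic to $\Gamma_g$.
\item There is a Zariski-dense discontinuous group for $G/H$ that is a non-abelian free group of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact:benoist} gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:even} gives (ii)$\Rightarrow$(iii). Assume (iii). Then (iv) is trivial, (v) follows from Theorem~\ref{thm:closure}(i) and Fact~\ref{fact:stable}, and (vi) follows in the same way from Remark~\ref{rem:free}. Each of (iv), (v) and (vi) implies (i), because neither $\Gamma_g$ nor a non-abelian free group is virtually abelian.
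\end{proof}

\section{Examples}\label{sec:examples}

Let $G/H=SU(p,q)/U(p,q-1)$ with $p>q\geq1$. Here $\Sigma$ has type $BC_q$ and $\fa_\fh$ is the kernel of a root. The proof of Proposition~\ref{prop:even} selects $A(\Sigma)=(2q,2q-2,\dots,2)$. For this choice, \cite[Section~6]{KOT} obtains Zariski-dense discontinuous surface groups of genus at least $(p-q)^2+2q-1$. Theorem~\ref{thm:closure}(i) and Fact~\ref{fact:stable} give them in every genus $g\geq2$.

Let $G/H=SO(n,n)/SO(n,n-1)$ with $n\geq4$. Here $\Sigma$ has type $D_n$ and $\tau$ changes the sign of the last coordinate. If $n$ is odd, then $\tau=\iota$, and every discontinuous group is virtually abelian. If $n$ is even, the element $(1,\dots,1)$ yields Zariski-dense discontinuous surface groups of every genus $g\geq2$.

\appendix
\section{Fact~\ref{fact:benoist} for reductive groups}

Benoist states his theorem for semisimple $G$. We give a proof for reductive $G$. Its main idea, to compare the conjugates of a Zariski-generic element with their inverses, is taken from \cite[Sections~3.2 and~3.3]{Ben}.

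Choose finitely many irreducible complex representations $\pi_i$ of $\mathbf G$ whose highest restricted weights $\chi_i$ span $\fa^*$. The Cartan decomposition gives
\begin{equation}\label{eq:norm}
\log\|\pi_i(x)\|=\chi_i(\mu(x))+O(1)\qquad(x\in G).
\end{equation}

\begin{proof}[Proof of Fact~\ref{fact:benoist}]
Let $\Lambda$ be a discrete subgroup acting properly on $G/H$. Passing to a finite-index subgroup, we may assume that its Zariski closure is connected, hence irreducible. We show that $\Lambda$ is abelian.

Suppose that $y\in\Lambda$ is not central. Its centralizer in $\Lambda$ is not Zariski-dense in $\Lambda$, so it has infinite index. Thus there are $\gamma_n\in\Lambda$ such that the elements $y_n=\gamma_ny\gamma_n^{-1}$ are pairwise distinct.

Let $T_{i,n}$ be conjugation by $\pi_i(\gamma_n)$, acting on the linear span of $\pi_i(\Lambda)$. Along a subsequence, $T_{i,n}/\|T_{i,n}\|\to T_i\neq0$ for each $i$. Each of the finitely many conditions $T_i(\pi_i(x^{\pm1}))\neq0$ defines a non-empty Zariski-open subset of $\Lambda$. By irreducibility, some $x\in\Lambda$ satisfies all of them. For $x_n=\gamma_nx\gamma_n^{-1}$, formula \eqref{eq:norm} gives
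\begin{equation}\label{eq:growth}
\chi_i(\mu(x_n^{\pm1}))=\log\|T_{i,n}\|+O(1).
\end{equation}
Hence $\mu(x_n)-\iota\mu(x_n)$ is bounded, and $\mu(x_n)$ stays within bounded distance of
\[
\tfrac12\bigl(\mu(x_n)+\iota\mu(x_n)\bigr)\in\fb_+\subset W\fa_\fh.
\]
So all $x_n$ lie in $CHC$ for some compact set $C\subset G$. By properness they take finitely many values, and \eqref{eq:growth} shows that the operators $T_{i,n}$ are bounded.

Consequently both $\pi_i(y_n)$ and $\pi_i(y_n)^{-1}$ are bounded for every $i$, so $\log\|\pi_i(y_n)\|$ is bounded. By \eqref{eq:norm}, the sequence $\mu(y_n)$ is bounded, and hence so is $y_n$. This contradicts the discreteness of $\Lambda$.
\end{proof}

\end{document}
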